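\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}

\title[A short proof of $\sigma$-lacunarity]{A short proof that essentially countable actions are $\sigma$-lacunary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb\'{\i}k proved that essentially countable orbit equivalence relations of Polish group actions are $\sigma$-lacunary.
We give a short proof that needs no uniformization theorem.
It rests on the observation that, for an arbitrary Borel map $s\colon X\to X$, the points $b$ with $s(g\cdot b)=b$ for nonmeager many $g$ form a countable union of lacunary Borel sets.
The same observation shows that every Borel countable section is such a union, whether or not the orbit equivalence relation is Borel.
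\end{abstract}

\maketitle

Given equivalence relations $E$ and $E'$ on standard Borel spaces, the notation $E\le_B E'$ means that $E=(\psi\times\psi)^{-1}(E')$ for some Borel map $\psi$.
An equivalence relation is {\it countable} when all its classes are.
A set is a {\it countable section} of $E$ if it has countable intersection with every class, and it is {\it complete} if it meets every class.
With the lettering of \cite{Grebik}, the relation $E$
\begin{itemize}
\item[(A)] is {\it essentially countable} if $E\le_B E'\le_B E$ for some countable Borel equivalence relation $E'$,
\item[(B)] has a {\it Borel countable complete section} if some Borel set meets every class in a nonempty countable set.
\end{itemize}

Throughout, a Polish group $G$ acts in a Borel way on a standard Borel space $X$, and $E^X_G$ is the relation of lying in the same orbit.
Continuous actions on Polish spaces are a special case.
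For an open neighbourhood $V$ of $1_G$, a set $B\subseteq X$ is {\it $V$-lacunary} if $B\cap V\cdot b=\{b\}$ for all $b\in B$.
It is {\it lacunary} if this holds for some such $V$.
The next notion originates in work of Miller \cite{Miller}, and we use it in the form given in \cite{Grebik}.
The relation $E^X_G$ is
\begin{itemize}
\item[(C)] {\it $\sigma$-lacunary} if it has a countable complete section that is a union of countably many lacunary Borel sets.
\end{itemize}
Kechris \cite{KecLacunary} constructed lacunary complete Borel sections for actions of locally compact Polish groups.
Our purpose is to give a simpler proof of the following theorem about arbitrary Polish groups.

\begin{theorem}[Greb\'{\i}k \cite{Grebik}]\label{th:main}
Let a Polish group $G$ act in a Borel way on a standard Borel space $X$.
If $E^X_G$ is essentially countable, then it is $\sigma$-lacunary.
\end{theorem}

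Greb\'{\i}k also treats two formally weaker hypotheses:
\begin{itemize}
\item[(D)] $E^X_G\le_B E'$ for some countable Borel equivalence relation $E'$,
\item[(E)] there is a Borel map $\varphi$ from $X$ to a Polish space $Y$ such that each orbit is a union of countably many fibres of $\varphi$.
\end{itemize}
A reduction as in (D) is a witness to (E), so (A) $\Rightarrow$ (D) $\Rightarrow$ (E).
The strongest form of his result says that (E) implies both (C) and the Borelness of $E^X_G$.
This is the form proved below.

The proof in \cite{Grebik}, which is the only earlier one known to us, has three steps.
It first constructs a Borel set $C$, comeager in each orbit, on which $\varphi$ is locally constant along orbits.
It then picks a point in each fibre of $\varphi\upharpoonright C$ by a strong form of the large section uniformization theorem, whose $\mathbf{\Sigma}^1_1$ and $\mathbf{\Pi}^1_1$ hypotheses have to be verified.
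Finally it sorts these points by the size of the neighbourhood on which $\varphi$ is constant.

We omit the first step.
It is enough that $\varphi(g\cdot b)=\varphi(b)$ for comeager many $g$ in {\it some} nonempty open set $U$, possibly far from $1_G$, because this already yields $U^{-1}U$-lacunarity.
Consequently any point of a nonmeager fibre will do, and nothing about its position in the fibre has to be controlled.
The uniformization theorem is replaced by a one-line recursion that picks such a point.
The recursion is parametrized by $X$ and not by the range of $\varphi$, so no analytic sets arise.

Several ideas are borrowed.
Choosing one point from each nonmeager fibre is the strategy of \cite{Grebik}, and before that of the proof of (A) $\Rightarrow$ (B) for orbit equivalence relations, see \cite[Lemma~3.7]{KecMac} and \cite[Chapter~4]{KecCBER}.
Selection through nested nonmeager sets is the classical method behind Burgess's theorem \cite{Burgess} and large section uniformization \cite[Theorem~18.6]{Kec}.
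Closest to our use of it is \cite[Section~2]{Miller}.
There, for cli groups and under a graph colouring hypothesis, Miller selects by lexicographically least nonmeager pieces, and he uses the condition ``$s(g\cdot b)=b$ for nonmeager many $g$'' to see that the range of his selector is Borel.
Our observation is that this condition alone, for any Borel map $s$, forces a decomposition into lacunary sets.
Its proof is the overlap argument familiar from Pettis's theorem \cite[Theorem~9.9]{Kec}, which \cite{Grebik} applies to neighbourhoods of $1_G$.

\section{Application}\label{sec:app}

Theorem~\ref{th:main} provides one countable section that splits into lacunary pieces.
The observation just described, stated below as Proposition~\ref{pr:lac}, shows that every Borel countable section splits in this way.
Nothing in this section is used later.

\begin{theorem}\label{th:app}
Every Borel countable section of $E^X_G$ is a union of countably many lacunary Borel sets.
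\end{theorem}

We use Lusin's theorem that an analytic subset of $X\times X$ with countable vertical sections is covered by the graphs of countably many Borel maps $X\to X$, see \cite[Theorem~5.10.3]{Sri}.

\begin{proof}[Proof of Theorem~\ref{th:app}]
Let $B$ be the section, and cover $E^X_G\cap(X\times B)$ by the graphs of Borel maps $s_k$, $k\in\N$.
For $b\in B$ we have $G=\bigcup_k\{g:s_k(g\cdot b)=b\}$, so one of these sets is nonmeager.
By Proposition~\ref{pr:lac}, applied to each $s_k$, countably many lacunary Borel sets cover $B$.
Intersect them with $B$.
\end{proof}

\begin{corollary}
Conditions {\rm (B)} and {\rm (C)} are equivalent for $E^X_G$, with no assumption that $E^X_G$ is Borel.
\end{corollary}

\begin{proof}
Theorem~\ref{th:app} gives (B) $\Rightarrow$ (C), and the converse holds by definition.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

For $x\in X$ and $A\subseteq X$ put $G(x,A)=\{g\in G:g\cdot x\in A\}$.
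For every $h\in G$ we have
\begin{equation}\label{eq:shift}
G(x,A)=G(h\cdot x,A)\,h.
\end{equation}
Call a subset $A$ of an orbit {\it large} if $G(x,A)$ is nonmeager, where $x$ is a point of that orbit.
By \eqref{eq:shift} the choice of $x$ is irrelevant.
A countable union of subsets of one orbit is large if and only if one of them is large, and every orbit is large by the Baire category theorem.
The quantifiers $\exists^*$ and $\forall^*$ stand for ``for nonmeager many'' and ``for comeager many''.

We rely on three textbook facts.
\begin{itemize}
\item[(F1)] A Borel subset of $G$ is nonmeager if and only if it is comeager in some nonempty open set \cite[8.26]{Kec}.
\item[(F2)] If $Z$ is standard Borel, $R\subseteq Z\times G$ is Borel and $U\subseteq G$ is open, then the sets $\{z:\exists^*g\in U\ (z,g)\in R\}$ and $\{z:\forall^*g\in U\ (z,g)\in R\}$ are Borel \cite[16.1]{Kec}.
\item[(F3)] Every Borel subset of a Polish space is the image of a closed subset of $\N^\N$ under a continuous bijection, and the inverse of this bijection is Borel \cite[13.7 and 15.2]{Kec}.
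\end{itemize}
They give the following two statements, both proved in Section~\ref{sec:tech}.

\begin{proposition}\label{pr:lac}
For every Borel map $s\colon X\to X$, the set
$$B(s)=\{b\in X:\exists^*g\in G\ \ s(g\cdot b)=b\}$$
is a countable section of $E^X_G$ and a union of countably many lacunary Borel sets.
\end{proposition}

\begin{proposition}\label{pr:sel}
Let $\varphi$ be as in {\rm (E)}.
There is a Borel map $s\colon X\to X$ that sends each large fibre of $\varphi$ to a single point of that fibre.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume only (E), and take $s$ from Proposition~\ref{pr:sel}.
Each orbit is a countable union of fibres, so it contains a large fibre $F$.
Let $b\in F$ be the value of $s$ on $F$.
Then $s(g\cdot b)=b$ for all $g$ in the nonmeager set $G(b,F)$, so $b\in B(s)$.
Hence $B(s)$ is complete, and Proposition~\ref{pr:lac} gives (C).

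To see that $E^X_G$ is Borel, apply (F2) twice to the equivalence
$$(x,y)\in E^X_G\ \Leftrightarrow\ \exists^*g\in G\ \exists^*h\in G\ \ \varphi(g\cdot x)=\varphi(h\cdot y).$$
Here $\Leftarrow$ holds because each fibre lies in one orbit.
For $\Rightarrow$, take a large fibre $F$ in the common orbit and let $g$ and $h$ range over $G(x,F)$ and $G(y,F)$.
\end{proof}

\section{Technical Proofs}\label{sec:tech}

\begin{proof}[Proof of Proposition~\ref{pr:lac}]
Let $U$ range over a countable base of nonempty open subsets of $G$.
The sets
$$B_U=\{b\in X:\forall^*g\in U\ \ s(g\cdot b)=b\}$$
are Borel by (F2), and their union is $B(s)$ by (F1).

We check that $B_U$ is $U^{-1}U$-lacunary.
Let $b,c\in B_U$ and $c=h\cdot b$ with $h\in U^{-1}U$, so that the open set $U\cap Uh$ is nonempty.
We have $s(g\cdot b)=b$ for comeager many $g\in U$.
Since $g\cdot b=gh^{-1}\cdot c$, we also have $s(g\cdot b)=c$ for comeager many $g\in Uh$.
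Some $g\in U\cap Uh$ satisfies both, whence $b=c$.

It follows that a set of the form $U^{-1}g\cdot x$ contains at most one point of $B_U$.
Countably many sets $U^{-1}g$ cover $G$, so each $B_U$ is a countable section, and so is $B(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sel}]
Applying (F3) to the graph of $\varphi$ and projecting to $X$, we get a Borel isomorphism $\pi$ from a closed subset of $\N^\N$ onto $X$ such that $\varphi\circ\pi$ is continuous.
The action stays Borel when transported along $\pi$.
So we may assume that $X$ and all the fibres $F_x=\varphi^{-1}(\varphi(x))$ are closed subsets of $\N^\N$.

For $t\in\N^{<\N}$ let $N_t\subseteq\N^\N$ be the set of sequences extending $t$, and let
$$L_t=\{x\in X:F_x\cap N_t\text{ is large}\}.$$
Then $L_t$ is a union of fibres, and $L_t=\bigcup_k L_{t^\frown k}$.
It is Borel by (F2), being defined by the formula $\exists^*g\in G\ (\varphi(g\cdot x)=\varphi(x)\ \&\ g\cdot x\in N_t)$.
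Put $s(x)=x$ for $x\notin L_\emptyset$.
For $x\in L_\emptyset$ define $s(x)\in\N^\N$ by the recursion
$$s(x)(n)=\min\{k\in\N:x\in L_{(s(x)\upharpoonright n)^\frown k}\}.$$
By induction on $n$, we have $x\in L_{s(x)\upharpoonright n}$, so the minimum exists, and the map $x\mapsto s(x)\upharpoonright n$ is Borel on $L_\emptyset$ and constant on each large fibre.
Thus $s$ is Borel and constant on each large fibre.
Finally, if $x\in L_\emptyset$, then every neighbourhood $N_{s(x)\upharpoonright n}$ of $s(x)$ meets the closed set $F_x$, and therefore $s(x)\in F_x$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Burgess}
J.~P. Burgess, \emph{A selection theorem for group actions}, Pacific J. Math. \textbf{80} (1979), 333--336.

\bibitem{Grebik}
J.~Greb\'{\i}k, \emph{$\sigma$-lacunary actions of Polish groups}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3583--3589; arXiv:2001.05867.

\bibitem{KecLacunary}
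A.~S. Kechris, \emph{Countable sections for locally compact group actions}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 283--295.

\bibitem{Kec}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KecCBER}
A.~S. Kechris, \emph{The Theory of Countable Borel Equivalence Relations}, Cambridge University Press, 2024.

\bibitem{KecMac}
A.~S. Kechris and H.~L. Macdonald, \emph{Borel equivalence relations and cardinal algebras}, Fund. Math. \textbf{235} (2016), 183--198.

\bibitem{Miller}
B.~D. Miller, \emph{Lacunary sets for actions of tsi groups}, arXiv:2002.10456.

\bibitem{Sri}
S.~M. Srivastava, \emph{A Course on Borel Sets}, Graduate Texts in Mathematics 180, Springer, 1998.

\end{thebibliography}

\end{document}
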